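\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F_q}
\newcommand{\E}{\mathbb E}

\title{Homogeneous sets in triple systems with two forbidden\\ order-size pairs: a short proof without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axenovich, Brada\v c, Gishboliner, Mubayi and Weber bounded the size of the largest clique or independent set that must exist in a $3$-graph when two edge counts are forbidden on four vertices. We give a short, self-contained proof of all four parts of their theorem. In the hardest part, an elementary construction and a union bound replace the container method. This also improves the upper bound from $O(n^{1/3}\log^{4/3}n)$ to $O(n^{1/3}\log^{1/2}n)$.
\end{abstract}

\section{Introduction}

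For a $3$-graph $H$, let $\omega(H)$ and $\alpha(H)$ be the sizes of a largest clique and a largest independent set, and put $h(H)=\max\{\omega(H),\alpha(H)\}$. Say that $H$ \emph{avoids} $\{i,j\}$ if no four vertices span exactly $i$ or exactly $j$ edges. Let $h(n;i,j)$ be the minimum of $h(H)$ over all $n$-vertex $3$-graphs avoiding $\{i,j\}$. In the notation of \cite{ABGMW}, this is $h_3(n,\{(4,i),(4,j)\})$.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that, for all $n\ge2$,
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $c\sqrt n\le h(n;0,2)\le C\sqrt{n\log n}$;
\item $c\,n^{1/3}\log^{1/3}n\le h(n;1,2)\le C\,n^{1/3}\log^{1/2}n$;
\item $cn\le h(n;0,3)$;
\item $c\log n\le h(n;1,3)\le C\log n$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
With $\log^{4/3}n$ in place of $\log^{1/2}n$ in (b), this is the main theorem of Axenovich, Brada\v c, Gishboliner, Mubayi and Weber \cite[Theorem 2]{ABGMW}. Most of their work goes into two bounds. For the upper bound in (b), they take a random subset of a projective plane and use a container algorithm to control its arcs (sets with no three collinear points). For the lower bound in (a), they prove a structure theorem for tight components. They also quote three results:
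the existence of partial Steiner triple systems with small independence number \cite{PR}, the independence bound of Kostochka, Mubayi and Verstra\"ete \cite{KMV}, and a theorem of Gy\'arf\'as, Hubenko and Solymosi \cite{GHS} on graphs with no induced $4$-cycle.

Arcs were later counted by Chen, Liu, Nie and Zeng \cite{CLNZ} and, more simply and sharply, by Nenadov \cite{N}. Inserting Nenadov's count into the construction of \cite{ABGMW} gives $O(n^{1/3}\log n)$ in (b). This is the simplest and strongest earlier route that I know. It needs supersaturation, a graph container lemma, and then random sampling with a concentration bound.

\paragraph{What is new.}
\begin{itemize}[itemsep=1pt]
\item The upper bound in (b) comes from a different construction, in which each line of a plane carries its own independent randomness. A fixed vertex set is then so unlikely to be independent that a union bound over \emph{all} candidate sets succeeds, and no arcs need to be counted. The bound is stronger than before, and the same calculation gives the upper bound in (a).
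\item The lower bound in (a) needs no structure theorem. A check on five vertices shows that every edge contains a pair lying in no other edge.
\item For the lower bound in (b), we give a short proof of the theorem of \cite{KMV} for $3$-graphs. A telescoping sum replaces its concentration, truncation and deletion steps. A reader content to quote that theorem, as \cite{ABGMW} does, can skip this proof.
\end{itemize}
Parts (c) and (d) were already short, and we follow \cite{ABGMW}, including the argument needed from \cite{GHS}. Beyond elementary probability, the whole paper uses only Bertrand's postulate and the Erd\H os--Szekeres bound for graph Ramsey numbers.

\paragraph{Conventions.}
Logarithms are natural unless a base is shown. By adjusting $c$ and $C$, we may assume that $n$ is large. Complementation gives $h(n;i,j)=h(n;4-i,4-j)$. Deleting vertices preserves avoidance and does not increase $h(H)$, so a construction may have more than $n$ vertices. The \emph{link} of a vertex $v$ is the graph on the other vertices whose edges are the pairs $xy$ with $vxy\in E(H)$.

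\section{The upper bounds in (a) and (b)}

Let $q$ be a large prime and put
\[
s=\lceil12\sqrt{\log q}\,\rceil+2 .
\]
A \emph{line} means one of the $q^2$ non-vertical lines of $\F^2$. Both constructions attach a random function $f_\ell:\F\to\F$ to each line $\ell$, independently for different lines. Placing independent random structures on the lines of a geometry is a standard device; see for example \cite{BR,DR}.

\begin{lemma}\label{lines}
Let $P\subseteq\F^2$ have $2sq$ points. For each triple $T\subseteq P$ lying on a line $\ell$, let $A_T$ be an event determined by $f_\ell$. Suppose that $\Pr(A_T)=1/q$, and that $\Pr(A_T\cap A_{T'})\le2/q^2$ for distinct triples $T,T'$ on the same line. Then the probability that no $A_T$ occurs is less than $q^{-3|P|}$.
\end{lemma}

\begin{proof}
A uniformly random line $\ell$ contains a given point with probability $1/q$, and two given points with probability at most $1/q^2$. So $|\ell\cap P|$ has mean $2s$ and variance at most $2s$. By Chebyshev's inequality, $\Pr(|\ell\cap P|<s)\le 2/s\le1/2$. Thus at least $q^2/2$ lines contain at least $s$ points of $P$.

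On each such line fix $s$ points of $P$. They form $M=\binom s3$ triples, and $24s\log q<M\le q/2$. By inclusion--exclusion, at least one of the corresponding $M$ events occurs with probability at least
\[
\frac Mq-\binom M2\frac2{q^2}\ge\frac M{2q}.
\]
Different lines are independent, so the probability that no event occurs is at most
\[
\Bigl(1-\frac M{2q}\Bigr)^{q^2/2}\le e^{-Mq/4}<q^{-6sq}=q^{-3|P|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in (b)]
Let each $f_\ell$ be a uniformly random function. The vertex set is $\F^3$, and the \emph{projection} of $(x,y,z)$ is $(x,y)$. Define two kinds of \emph{blocks}, each of size $q$:
\begin{align*}
\text{fibres:}\quad&\{(x,y)\}\times\F &&\text{for }(x,y)\in\F^2,\\
\text{curves:}\quad&\{(x,\,y,\,f_\ell(x)+ax+b):(x,y)\in\ell\}&&\text{for lines $\ell$ and }a,b\in\F.
\end{align*}
(This is a randomized form of the classical product construction for designs.) Two vertices lie in at most one block. Indeed, if their projections are equal, only their fibre contains both. Otherwise a common block must be a curve; the projections determine $\ell$, and the third coordinates then determine $a$ and $b$.

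Let $H$ consist of all triples contained in a block. If four vertices span two edges, these edges share a pair and hence lie in one block, so the four vertices span four edges. Thus $H$ avoids $\{2,3\}$. A clique with at least three vertices lies in the block through any two of its vertices, so $\omega(H)\le q$.

Fix a set $S$ of $2sq$ vertices with distinct projections, and let $P$ be its projection. For a triple $T\subseteq P$ on a line $\ell$, let $A_T$ be the event that the three corresponding vertices of $S$ lie on a curve. Pick any $(x,y)\in T$ and condition on all values of $f_\ell$ except $f_\ell(x)$. The other two vertices determine $a$ and $b$, and then exactly one value of $f_\ell(x)$ makes $A_T$ occur. Hence $\Pr(A_T)=1/q$. For another triple $T'$ on $\ell$, picking $(x,y)\in T\setminus T'$ shows that $\Pr(A_T\cap A_{T'})=1/q^2$.

By Lemma~\ref{lines}, $S$ is independent with probability less than $q^{-3|S|}$. There are at most $q^{3|S|}$ such sets $S$, so for some choice of the functions none is independent. An independent set then meets fewer than $2sq$ fibres, each in at most two vertices. Therefore $h(H)<4sq$. Choosing a prime $q$ with $n^{1/3}\le q\le2n^{1/3}$ gives
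\[
h(n;1,2)=h(n;2,3)=O(n^{1/3}\log^{1/2}n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in (a)]
Now let each $f_\ell$ be a uniformly random permutation. The vertex set is $\F^2$. Three distinct points $(x_i,y_i)$ on a line $\ell$ form an edge if
\[
f_\ell(x_1)+f_\ell(x_2)+f_\ell(x_3)=0 .
\]
Every pair lies in at most one edge, so this $3$-graph $H$ avoids $\{2,4\}$ and has $\omega(H)\le3$.

For a triple $T$ on $\ell$, let $A_T$ be the event that $T$ is an edge. Adding a constant $t$ to $f_\ell$ preserves its distribution and adds $3t$ to the sum, so $\Pr(A_T)=1/q$. Given another triple $T'$ on $\ell$, pick a point of $T\setminus T'$ and expose $f_\ell$ at the other (at most five) points of $T\cup T'$. This shows that $\Pr(A_T\mid A_{T'})\le1/(q-5)\le2/q$. Lemma~\ref{lines} and a union bound give an outcome with $\alpha(H)<2sq$. Choosing $\sqrt n\le q\le2\sqrt n$ gives $h(n;0,2)=h(n;2,4)=O(\sqrt{n\log n})$.
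\end{proof}

\section{The lower bound in (a)}

Let $H$ have $n$ vertices and avoid $\{2,4\}$. A $4$-set spanning at least two edges then spans exactly three. Call the vertex common to these three edges its \emph{apex}.

We claim that every edge contains a pair lying in no other edge. Suppose that $abc$ is a counterexample. Then each pair in $abc$ contains the apex of some $4$-set containing $abc$. No vertex lies in all three pairs, so two different apexes occur, say $a$ for $abcu$ and $b$ for $abcw$. Thus $u\ne w$ and
\[
abu,\ acu,\ abw,\ bcw\in E(H),\qquad bcu,\ acw\notin E(H).
\]
The set $abuw$ shows that exactly one of $auw$ and $buw$ is an edge. By the symmetry $(a,u)\leftrightarrow(b,w)$, assume that it is $auw$. The set $acuw$ now forces $cuw$ to be an edge. But then $bcuw$ spans exactly the two edges $bcw$ and $cuw$, a contradiction.

The claim gives $|E(H)|\le\binom n2$. Keep each vertex independently with probability $n^{-1/2}$, and delete one vertex from each surviving edge. This leaves an independent set of expected size at least $\sqrt n-n^{-3/2}\binom n2\ge\sqrt n/2$. \qed

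\section{The lower bound in (b)}

\begin{lemma}\label{codegree}
Let $H$ be an $n$-vertex $3$-graph in which every pair lies in at most $d$ edges, where $d\ge1$. If $N=n/d$ is sufficiently large, then $\alpha(H)\ge\frac18\sqrt{N\log N}$.
\end{lemma}

The lower bound follows from the lemma as in \cite{ABGMW}. Let $H$ avoid $\{2,3\}$, so that any $4$-set spanning two edges is a clique. If $uvx,uvy,uvz$ are distinct edges, then $uxy$ and $uxz$ are edges, and hence so is $xyz$. The vertices completing $uv$ to an edge therefore form a clique. Put $d=(n\log n)^{1/3}$. Either $\omega(H)>d$, or Lemma~\ref{codegree} applies and gives $\alpha(H)=\Omega((n\log n)^{1/3})$.

Up to the constant, the lemma is due to Kostochka, Mubayi and Verstra\"ete \cite{KMV}, who assume $d<n/(\log n)^{12}$. We keep their idea, which builds on work of Shearer and Alon, of resampling a random independent set on a link inside a sparse random subset. Counting one vertex at a time is in the spirit of the colouring argument of Hurley and Pirot \cite{HP}.

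\begin{proof}[Proof of Lemma~\ref{codegree}]
Put $\alpha=\alpha(H)$ and $m=\lfloor N^{3/5}/2\rfloor\le n/2$. Order the vertices uniformly at random, and let $X_j$ consist of the first $j$. Write $i(X)$ for the number of independent subsets of $X$, including the empty set. We will show that
\begin{equation}\label{step}
\E\log_2\frac{i(X_{j+1})}{i(X_j)}\ge\frac12e^{-3\alpha^2/N}\qquad(0\le j<m).
\end{equation}
Since $i(X_0)=1$ and $i(X_m)\le(m+1)^\alpha$, summing gives
\[
\alpha\log_2(m+1)\ge\frac m2e^{-3\alpha^2/N}.
\]
If $\alpha<\frac18\sqrt{N\log N}$, the left side is $O(N^{1/2}\log^{3/2}N)$ and the right side is $\Omega(N^{0.55})$, a contradiction.

To prove \eqref{step}, let $X=X_j$ and let $v$ be the next vertex. Given $X$, choose a uniformly random independent set $Z\subseteq X$, independently of $v$. Let $L$ be the set of pairs in $X$ that form an edge with $v$, and let $D$ count the pairs of $L$ contained in $Z$. Then
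\[
i(X_{j+1})/i(X_j)=1+\Pr(D=0\mid X,v).
\]
As $\log_2(1+t)\ge t$ on $[0,1]$, the left side of \eqref{step} is at least $\Pr(D=0)$. Also, given $X$ and $Z$, the vertex $v$ is uniform among at least $n/2$ vertices, so
\begin{equation}\label{mean}
\E D\le\binom\alpha2\frac d{n/2}\le\frac{\alpha^2}N.
\end{equation}

Let $U$ be the union of the pairs in $L$. Let $\mathcal G$ be the event that these pairs are disjoint and that every edge inside $X$ has at most one vertex in $U$. If $\mathcal G$ fails, then $X$ contains one of the following:
\begin{itemize}[itemsep=1pt]
\item distinct $a,b,c$ such that $vab$ and at least one of $vac,abc$ are edges;
\item distinct $a,b,a',b',c$ such that $vab$, $va'b'$ and $aa'c$ are edges.
\end{itemize}
Given $v$, there are at most $nd\cdot2d$ tuples of the first kind in $H$, and at most $(nd)^2d$ of the second. Any $k$ specified vertices lie in $X$ with conditional probability at most $(j/(n-1))^k\le(m/n)^k$. Hence
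\[
\Pr(\mathcal G\text{ fails})\le\frac{2m^3}{N^2}+\frac{m^5}{N^3}\le\frac14+\frac1{32}<\frac12.
\]

Now condition on a pair $(X,v)$ satisfying $\mathcal G$, and on $Z\setminus U$. Call $u\in U$ \emph{free} if $(Z\setminus U)\cup\{u\}$ is independent. Since no edge inside $X$ has two vertices in $U$, the set $Z\cap U$ is a uniformly random subset of the free vertices. So $D$ has the binomial distribution $\mathrm{Bin}(K,1/4)$, where $K$ counts the pairs of $L$ with both vertices free. By \eqref{mean}, $\E(K\mid\mathcal G)=4\,\E(D\mid\mathcal G)\le8\alpha^2/N$. Jensen's inequality now gives
\[
\Pr(D=0)\ge\frac12\,\E\bigl((3/4)^K\mid\mathcal G\bigr)\ge\frac12(3/4)^{8\alpha^2/N}\ge\frac12e^{-3\alpha^2/N},
\]
which proves \eqref{step}.
\end{proof}

\section{Parts (c) and (d)}

\begin{proof}[Proof of (c)]
Let $H$ have $n$ vertices and avoid $\{0,3\}$. Put $\omega=\omega(H)$ and $\delta=(n-2)/8$. Every $4$-set contains an edge, so $|E(H)|\ge\frac14\binom n3$, and some link has at least $\frac14\binom{n-1}2=\delta(n-1)$ edges. Repeatedly deleting vertices of degree less than $\delta$ from this link leaves a nonempty induced subgraph $G$ of minimum degree at least $\delta$.

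Since no $4$-set spans exactly three edges of $H$, a triangle of $G$ is an edge of $H$, while a triple spanning exactly two edges of $G$ is not. So cliques of $G$ have size at most $\omega$. Also $G$ has no induced $4$-cycle, because its vertices would span no edge of $H$. The common neighbours of two non-adjacent vertices of $G$ therefore form a clique, and number at most $\omega$.

Among the independent sets of $G$ with at most nine vertices, let $S$ be a largest. For $x\in S$, let $P_x$ be the set of neighbours of $x$ with no other neighbour in $S$. These sets are disjoint, and each has size at least $\delta-8\omega$. If $|S|=9$, some $P_x$ has size at most $n/9$. If $|S|<9$, each $P_x$ is a clique, since otherwise we could replace $x$ by two non-adjacent vertices of $P_x$. In both cases $\delta-8\omega\le n/9+\omega$, so $\omega\ge(n-18)/648$.
\end{proof}

\begin{proof}[Proof of (d)]
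Let $H$ have $n$ vertices and avoid $\{1,3\}$. By the Erd\H os--Szekeres bound, the link of a vertex has a clique or independent set of size at least $\frac12\log_2(n-1)$. Every $4$-set spans an even number of edges, so this set is also a clique or independent set of $H$.

For the upper bound, assign independent uniform bits to the pairs of an $n$-set. Let a triple be an edge if the sum of its three bits is odd. Each pair in a $4$-set lies in two of its triples, so this $3$-graph avoids $\{1,3\}$. Fix a $k$-set and a vertex $v$ in it. Conditional on the bits at $v$, the $\binom{k-1}2$ triples of the set through $v$ are edges independently with probability $1/2$. The expected number of $k$-sets that are cliques or independent is thus at most $n^k2^{1-\binom{k-1}2}$. This is less than $1$ for $k=\lceil3\log_2n\rceil$ and large $n$.
\end{proof}

This completes the proof of Theorem~\ref{main}. The gap in (b) is reduced from a factor $\log n$ in \cite{ABGMW} to a factor $\log^{1/6}n$. We do not close it, nor the gap in (a).

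\end{document}
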